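# Unbounded Bose Enhancement of Spin Drag

Claude

*Autonomous unpublished manuscript*

**A spin current decays even in a perfectly clean gas, because collisions exchange momentum between the two spin species [1–3]. For bosons this spin drag was predicted to grow with degeneracy [4,5], and an enhancement by about a factor of two has been observed in trapped sodium [6]. The calculations behind this picture prescribe the shape of the momentum distribution. They therefore give only upper bounds on the drag and cannot establish that it is enhanced. Here we determine the enhancement from the full linearized quantum Boltzmann equation, for arbitrary intraspecies interactions. In two dimensions the drag exceeds its classical value at every phase-space density $D$. The enhancement grows without bound as $1.809\,e^{D/2}$, with half the exponent of the existing estimate, and the spin current relaxes logarithmically in time. In three dimensions the enhancement at the condensation point lies between 2.5 and 4.6. The factor of two is thus not a limit set by Bose statistics.**

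## Body

The spin analogue of Ohm's law relates a force $F_\uparrow$ on one spin species to the steady velocity difference between the two species,

$$\Delta v=\frac{F_\uparrow}{m\gamma},\tag{1}$$

where $m$ is the atomic mass and $\gamma$ the spin-drag rate. We consider a uniform, noncondensed gas in $d=2$ or $3$ dimensions with contact interactions and equal densities $n$ per species. Its degeneracy is measured by the fugacity $z$ or by $D=n\Lambda^d$, with $\Lambda$ the thermal de Broglie wavelength.

We define the enhancement as $E=\gamma/\gamma_{\rm cl}$, where $\gamma_{\rm cl}$ is the standard classical rate at the *same density* and temperature. In three dimensions $\gamma_{\rm cl}=\frac43n\sigma_{\uparrow\downarrow}\bar v_{\rm rel}$, twice the friction rate of either species. In two dimensions $\gamma_{\rm cl}=\tilde g^2Dk_BT/4\pi\hbar$, where $\hbar^2\tilde g/m$ is the interspecies coupling. Koller *et al.* [6] compare at equal fugacity instead, which in a uniform gas multiplies $E$ by $D/z>1$.

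Their measurements were interpreted with the drift ansatz of Refs. [4,5], in which each species has a rigidly shifted Bose distribution. We call the resulting rate $\gamma_{\rm d}$. Wong *et al.* [7] added a second trial function and found a correction below one percent in three dimensions. Any such truncation bounds $\gamma$ from above. For degenerate bosons in two dimensions, Glazov and Golub [8] estimated a single relaxation rate proportional to $e^{D}$. The quantum Boltzmann equation [9] has also been solved numerically for selected transport coefficients [10].

To establish an enhancement we need a bound from below, in the spirit of the two-sided bounds of Jensen, Smith and Wilkins [11]. Let $\Gamma r(k)$ be the interspecies collision rate at momentum $k$, with $\Gamma$ a constant. Let $\langle\cdot\rangle$ be the average weighted by the contribution of each momentum to a rigid drift, and let $\gamma_{\rm h}=\Gamma/\langle1/r\rangle$ be the harmonic mean of the collision rate. For all fugacities and intraspecies couplings we find (see Methods)

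$$\gamma_{\rm h}\le\gamma\le\gamma_{\rm d}\quad(d=2),\qquad\quad\tfrac{24}{25}\gamma_{\rm h}\le\gamma\le\gamma_{\rm d}\quad(d=3).\tag{2}$$

In two dimensions $\gamma=\gamma_{\rm h}$ exactly if like spins do not interact.

We first turn to the planar gas, for which $D=-\ln(1-z)$. Every term in the fugacity series of the quantum correction to $r(k)$ turns out to be positive. As a consequence

$$E>1\ \text{ for every }D>0,\qquad E=1+\tfrac12D+O(D^2)\ \text{ as }D\to0.\tag{3}$$

Our main result is the exact law in the degenerate limit. For any fixed intraspecies couplings,

$$E\sim\frac{8\sqrt\pi}{3\,\zeta(3/2)}\,e^{D/2}\approx1.809\,e^{D/2}\qquad(D\to\infty),\tag{4}$$

where $\sim$ means that the ratio tends to one. The drift ansatz gives instead

$$\gamma_{\rm d}/\gamma_{\rm cl}\sim4e^{D}/D^2,\tag{5}$$

which has the exponent of Ref. [8] and exceeds the true answer by an exponentially large factor.

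The difference has a simple origin. A fast spin-up atom can hit a slow spin-down atom and trade momenta with it. Both slow states involved are highly occupied, so the process is strongly stimulated. It reverses the contribution of the fast atom to the spin current, at a rate of order $\Gamma e^{D/2}$. The slowest atoms collide much more often still, at a rate of order $\Gamma e^{D}$. A rigid drift forces them to move and pays for their friction. In the true steady state they hardly drift, and the thermal atoms carry the current.

This spread of rates also shows up in time. Suppose that the two species receive opposite small kicks at $t=0$. A model of rigid clouds predicts an exponential decay of $\Delta v$. We find instead, for every fixed $\tfrac12<b<1$,

$$\frac{\Delta v(t)}{\Delta v(0)}\to2b-1\quad\text{at}\quad\Gamma t=e^{-bD},\qquad D\to\infty.\tag{6}$$

The spin current thus falls linearly in $\ln t$, over a range of times that widens exponentially with $D$.

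In three dimensions the enhancement remains finite. Bounding both sides of Eq. (2) in closed form gives

$$2.5<E<4.6\tag{7}$$

at $z=1$ and for all $z$ sufficiently close to one. Compared at equal fugacity, the drag there is more than 6.5 times the classical value. At intermediate fugacity Eq. (2) reduces the bounds to quadratures, which we have not evaluated.

These are results of linear-response kinetic theory, which requires weak coupling. In two dimensions the collisional width of the slowest states must stay below $|\mu|$, which amounts roughly to $\tilde ge^{D}\ll1$. Equations (4) and (6) therefore describe the regime $1\ll e^D\ll1/\tilde g$, and a larger enhancement requires a smaller coupling. In three dimensions critical fluctuations take over in a window $|\mu|/k_BT$ of order $(a/\Lambda)^2$, with $a$ the scattering length [12]. Equation (7) describes the approach to this window for small $a/\Lambda$. Our results apply to box traps and are not a reanalysis of the harmonically trapped clouds of Ref. [6].

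In conclusion, Bose enhancement of spin drag holds without any ansatz for the distribution function. It exceeds a factor of 2.5 at the three-dimensional transition, and in a plane it grows exponentially with a known exponent and prefactor. A weakly interacting planar mixture would test both this growth and the logarithmic decay of the spin current.

## Methods Summary

The inverse drag rate is the maximum of a quadratic functional. Trial functions bound the drag from above, and discarding intraspecies collisions bounds it from below. For contact interactions the remaining operator is diagonal on odd functions in two dimensions, and diagonal to within one fifth on the relevant functions in three. We then estimate the collision rate analytically. In the degenerate planar gas the two bounds meet. No numerical integration is used, and all decimals are values of closed expressions.

## Methods

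### Kinetic equation

Wave numbers are in units of $k_T=\sqrt{2mk_BT}/\hbar$, and $\varepsilon=k^2$. We write $z=e^{-\alpha}$, $\kappa=\sqrt\alpha$ and

$$f=\frac1{e^{\varepsilon+\alpha}-1},\qquad h=\sqrt{f(1+f)}=\frac1{2\sinh[(\varepsilon+\alpha)/2]},\qquad N=\int f\,d^dk=\pi^{d/2}D.$$

Collisions $12\to34$ have the measure and weight

$$d\mu=\delta^d(\vec k_1+\vec k_2-\vec k_3-\vec k_4)\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\prod_id^dk_i,$$

$$w=f_1f_2(1+f_3)(1+f_4)=h_1h_2h_3h_4.$$

The measure $d\mu_1$ omits $d^dk_1$. With couplings $g_{\sigma\sigma'}$ we set $\eta_\sigma=(g_{\sigma\sigma}/g_{\uparrow\downarrow})^2$ and $\Gamma=2\pi g_{\uparrow\downarrow}^2(k_T/2\pi)^{2d}/\hbar k_BT$.

For distributions $f+h^2\phi_\sigma$ the linearized collision term [9] is $-\Gamma L\phi$, where

$$(L\phi)_\uparrow(\vec k_1)=\int w\,\big[\phi_{\uparrow1}+\phi_{\downarrow2}-\phi_{\uparrow3}-\phi_{\downarrow4}+2\eta_\uparrow\,\delta\phi_\uparrow\big]\,d\mu_1$$

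and $\delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. The expression for spin down is analogous. The operator $L$ is symmetric, with quadratic form

$$Q[\phi]=\frac12\int w\Big[(\phi_{\uparrow1}+\phi_{\downarrow2}-\phi_{\uparrow3}-\phi_{\downarrow4})^2+\sum_\sigma\eta_\sigma(\delta\phi_\sigma)^2\Big]d\mu.$$

In the center-of-mass frame the forces are $\sigma F_\uparrow/2$, with $\sigma=\pm1$. The steady state obeys $(L\phi)_\sigma=\sigma h^2k_xF_\uparrow/\hbar k_T\Gamma$. Its velocity difference is $\Delta v=\hbar k_TJ[\phi]/mN$, where $J[\phi]=\int h^2k_x(\phi_\uparrow-\phi_\downarrow)\,d^dk$. The Cauchy–Schwarz inequality gives the usual variational principle [11],

$$\gamma=\frac{\Gamma N}{S},\qquad S=\sup_\phi\frac{J[\phi]^2}{Q[\phi]}.\tag{8}$$

The drift ansatz $\phi_\sigma=\sigma k_x$ has $J=N$. It yields

$$\gamma\le\gamma_{\rm d}=\frac{\Gamma Q_{\rm d}}{N},\qquad Q_{\rm d}=\int w\,(k_{1x}-k_{2x})^2d\mu.$$

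Its Maxwellian limit is $\gamma_{\rm cl}=\frac12\pi^2D\Gamma$ for $d=2$ and $\gamma_{\rm cl}=\frac43\sqrt2\,\pi^2D\Gamma$ for $d=3$. The collision rate and the normalized average in Eq. (2) are

$$r(k_1)=h_1^{-2}\int w\,d\mu_1,\qquad\langle X\rangle=\frac2N\int h^2k_x^2X\,d^dk.$$

### Two-sided bounds

Write $\phi_\sigma=\bar\phi+\sigma\psi$, so that $J=2\int h^2k_x\psi$. The interspecies combination in $Q$ becomes $\delta\bar\phi+(\psi_1-\psi_2)-(\psi_3-\psi_4)$. These three terms are mutually orthogonal, because $w\,d\mu$ is invariant under $1\leftrightarrow2$ and under $3\leftrightarrow4$ separately. Using also the symmetry $12\leftrightarrow34$, we obtain

$$Q[\phi]\ge\int w(\psi_1-\psi_2)^2d\mu=\iint K(\vec k,\vec p)\,(\psi_{\vec k}-\psi_{\vec p})^2\,d^dk\,d^dp,\tag{9}$$

with equality if $\bar\phi=0$ and $\eta_\sigma=0$. Integration over the outgoing momenta gives

$$K=\tfrac\pi2\,|\vec k-\vec p|^{d-2}f_kf_p\,B,\qquad\int K\,d^dp=h^2r.$$

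Here $B$ is the average of $[1+f(X+Y\cos\vartheta)][1+f(X-Y\cos\vartheta)]$ over the direction of the outgoing relative momentum. The energies are $X=(k^2+p^2)/2$ and $Y=(X^2-k^2p^2c^2)^{1/2}$, with $c=\hat k\cdot\hat p$. Thus $B$ is even in $c$. It is also nonincreasing in $|c|$, since $1+f$ is log-convex in the energy.

The form (9) does not couple different angular harmonics. To bound $S$ it is therefore enough to take $\psi=u(k)\hat k_x$.

In two dimensions $K$ is even in $\vec p$, so the cross term in Eq. (9) vanishes for odd $\psi$. The form reduces to $2\int h^2r\psi^2$, and the ratio in Eq. (8) is maximized by $\psi=k_x/r$. This gives $S\le N\langle1/r\rangle$, with equality for $\eta_\sigma=0$. It also gives $\gamma_{\rm d}=\Gamma\langle r\rangle$.

In three dimensions the form is $2(\psi,[h^2r+T]\psi)$, where $T$ has the radial kernel $-\frac12\int_{-1}^1Kc\,dc$. Put $K_0=\frac12\int_{-1}^1K\,dc$ and $g_\pm=(k^2+p^2\pm2kpc)^{1/2}$. Then

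$$0\le\frac T{K_0}=\frac{\int_0^1B\,c\,(g_+-g_-)\,dc}{\int_0^1B\,(g_++g_-)\,dc}\le\frac{5t-t^3}{15+5t^2}\le\frac15,\qquad t=\frac{\min(k,p)}{\max(k,p)}.$$

The middle inequality replaces $B$ by a constant. Chebyshev's integral inequality allows this, since $B$ does not increase with $c$ while $c(g_+-g_-)/(g_++g_-)$ does. The last inequality is equivalent to $(1-t)^2(3+t)\ge0$.

By the Schur test, $A=(h^2r)^{-1/2}T(h^2r)^{-1/2}$ has norm at most $1/5$. Hence $(1+A)^{-1}\le\frac{25}{24}(1-A)$. For $e=hk_x/\sqrt r$ we have $(e,Ae)\ge0$, because the kernel is nonnegative. Therefore

$$S\le2\big(e,(1+A)^{-1}e\big)\le\tfrac{25}{12}(e,e)=\tfrac{25}{24}N\langle1/r\rangle,$$

which completes the proof of Eq. (2).

### Collision rate in two dimensions

The four momenta of a collision are the corners of a rectangle, as is familiar from resonant wave interactions [13]. In axes rotated by $\theta\in[0,\pi)$ they are

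$$\vec k_1=(x_1,y_1),\quad\vec k_2=(x_2,y_2),\quad\vec k_3=(x_2,y_1),\quad\vec k_4=(x_1,y_2),$$

and $d\mu=\frac12\,d\theta\,dx_1dy_1dx_2dy_2$.

Detailed balance gives $w/h_1^2=f_2(1+f_3+f_4)-f_3f_4$. We insert $f=\sum_{j\ge1}z^je^{-j\varepsilon}$ and carry out the Gaussian integrals over $x_2$ and $y_2$. For $R=2r/\pi^2$ this yields

$$R(k)=D+\sum_{j,l\ge1}z^{j+l}c_{jl},\qquad c_{jl}=\frac1{\sqrt{jl}}\left[\frac{\sqrt j\,a_j+\sqrt l\,a_l}{\sqrt{j+l}}-a_{jl}\right].\tag{10}$$

Here $a_j$ and $a_{jl}$ are the averages over $\theta$ of $e^{-j\varepsilon\cos^2\theta}$ and $e^{-\varepsilon(j\cos^2\theta+l\sin^2\theta)}$.

Both $a_{jl}$ and $a_{j+l}$ are at most $\min(a_j,a_l)$. With $s=\sqrt{jl}/(j+l)\le\frac12$ we also have $\sqrt{1+2s}-1\ge2(\sqrt2-1)s$. Together these give

$$c_{jl}\ge2(\sqrt2-1)\,\frac{a_{j+l}}{j+l}>0.\tag{11}$$

Thus $R>D$ at every momentum, and $E>1$ follows from Eq. (2).

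For small $z$ we have $R/D=1+Dc_{11}+O(D^2)$ uniformly in $k$, with $c_{11}=\sqrt2a_1-e^{-\varepsilon}$. The Maxwellian average of $c_{11}$ is $\frac34-\frac14$. Both bounds in Eq. (2) therefore give the expansion in Eq. (3).

For $D\to\infty$ we have $\kappa\sim e^{-D/2}$. Applying $2\theta/\pi\le\sin\theta\le\theta$ to $a_j=\frac2\pi\int_0^{\pi/2}e^{-jk^2\sin^2\theta}d\theta$, and then Laplace's method, gives

$$\frac{2}{\pi e\sqrt{1+jk^2}}\le a_j\le\frac{\sqrt\pi}{2k\sqrt j},\qquad\lim_{j\to\infty}\sqrt j\,a_j=\frac1{\sqrt\pi\,k}.$$

The sum $\sum_{j+l=M}(jl)^{-1/2}$ is at most $\pi$ and tends to $\pi$ as $M\to\infty$. Hence the weights $z^{j+l}[jl(j+l)]^{-1/2}$ have a total that is at most $\pi^{3/2}/\kappa$ and is asymptotic to this value. Terms with any one fixed index contribute only $O(D)$ to that total.

In the negative part of Eq. (10), one of $\cos^2\theta$ and $\sin^2\theta$ is at least $\frac12$. That part is therefore bounded by $2\,\mathrm{Li}_{1/2}(ze^{-\varepsilon/2})\sum_jz^ja_j/\sqrt j$, which is $O(D)$ at fixed $k>0$. We conclude that

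$$\lim_{\kappa\to0}\kappa R(k)=\frac{2\pi}k,\qquad\quad\frac{c_0}{\kappa\sqrt{k^2+\kappa^2}}\le R(k)\le D+\frac{\pi^2}{\kappa k}\quad(\alpha\le\tfrac12),\tag{12}$$

with an absolute constant $c_0>0$. The lower bound follows from Eq. (11) by keeping the terms with $j+l\ge1/\alpha$.

### Degenerate limit in two dimensions

Let $Z=\frac34\sqrt\pi\,\zeta(3/2)$, which is the value of $\int_0^\infty h^2\varepsilon^{3/2}d\varepsilon$ at $z=1$. Equation (2) gives

$$\frac1E\le\int_0^\infty\frac{h^2\varepsilon}{R}\,d\varepsilon\sim\frac{\kappa Z}{2\pi}.\tag{13}$$

The limit follows from Eq. (12) by dominated convergence, since $h^2\varepsilon/\kappa R$ is bounded by a constant times $\varepsilon^{-1/2}e^{-\varepsilon/2}$.

For the opposite bound we must control intraspecies collisions. If the Hessian of $\psi$ is bounded by $H$, its alternating sum over a rectangle obeys $|\delta\psi|\le H|x_1-x_2||y_1-y_2|$. The weight $w$ is even in each coordinate. It is also invariant under $x_1\leftrightarrow x_2$ and under $y_1\leftrightarrow y_2$. Because $h\le1/\varepsilon$, we have $x_1^2h_4\le1$ and $y_1^2h_3\le1$. Therefore

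$$\int w(\delta\psi)^2d\mu\le2\pi H^2\!\int w\,x_1^2y_1^2\,d^2x\,d^2y\le2\pi H^2\Big(\int h\,d^2k\Big)^2=2\pi^3H^2\ln^2\coth\frac\alpha4.\tag{14}$$

The right-hand side is $O(H^2D^2)$.

Now take $\phi_\sigma=\sigma k_xk$, whose Hessian is bounded. Then $J\to\pi Z$. By Eq. (12) and dominated convergence, the interspecies part of $Q$ is

$$\frac{\pi^3}2\int_0^\infty h^2R\,\varepsilon^2d\varepsilon\sim\frac{\pi^4Z}\kappa.$$

The intraspecies part is only $O(D^2)$. Hence $S\ge[1-o(1)]\,\kappa Z/\pi^2$. Since $E=2/\pi S$, this matches Eq. (13). It follows that $E\sim2\pi/Z\kappa$, which is Eq. (4).

For the drift ansatz, $Q_{\rm d}=\pi\int w\,x_1^2\,d^2x\,d^2y$. We rescale all momenta by $\kappa$ and use $h\le1/(\varepsilon+\alpha)$ for dominated convergence. With $C_i=\sqrt{1+x_i^2}=\cosh s_i$, each $y$ integral then equals $\pi/[C_1C_2(C_1+C_2)]$. After symmetrizing,

$$\kappa^2Q_{\rm d}\to\frac{\pi^3}2\iint\left[\frac1{C_1C_2}-\frac2{(C_1+C_2)^2}-\frac2{C_1C_2(C_1+C_2)^2}\right]ds_1ds_2.$$

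The first term integrates to $\pi^2$. In the variables $t_\pm=\tanh[(s_1\pm s_2)/2]$, the second integrates to $-4$ and the third to

$$-\iint_{[-1,1]^2}\frac{(1-t_+^2)(1-t_-^2)}{1-t_+^2t_-^2}\,dt_+dt_-=-4\sum_{j\ge0}\Big(\frac1{2j+1}-\frac1{2j+3}\Big)^2=8-\pi^2.$$

Thus $Q_{\rm d}\sim2\pi^3/\kappa^2$, which is Eq. (5).

### Relaxation after a kick

After the kick, $h^2\partial_t\phi=-\Gamma L\phi$ with $\phi_\sigma(0)\propto\sigma k_x$. The spectral theorem gives $\Delta v(t)/\Delta v(0)=\int e^{-\lambda\Gamma t}d\rho(\lambda)$ for a probability measure $\rho$ on $[0,\infty)$. As in Eq. (8),

$$G(s)\equiv\int\frac{s\,d\rho}{s+\lambda}=\frac sN\sup_\phi\frac{J[\phi]^2}{Q[\phi]+s\sum_\sigma\int h^2\phi_\sigma^2}.$$

Take $s=e^{bD}\sim\kappa^{-2b}$. For $0<p<1$, the weight in $\langle\cdot\rangle$ of the region $k>\kappa^p$ tends to $p$, because $h^2\varepsilon\approx1/\varepsilon$ for $\alpha\ll\varepsilon\ll1$.

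Equation (9) gives $G\le\langle s/(s+r)\rangle$. If $p>2b-1$, Eq. (12) shows that $r/s\to\infty$ uniformly on $k<\kappa^p$. Hence $\limsup G\le2b-1$.

If $p<2b-1$, take $\phi_\sigma=\sigma k_x\chi(k/\kappa^p)$, where $\chi$ rises smoothly from zero below $1$ to one above $2$. Its Hessian is $O(\kappa^{-p})$. Equations (12) and (14) give

$$\frac Q{sN}=O(\kappa^{2b-1-p})+O(D\kappa^{2b-2p})\to0.$$

Thus $\liminf G\ge\lim\langle\chi\rangle^2/\langle\chi^2\rangle=p$. Letting $p\to2b-1$ shows that $G(e^{bD})\to2b-1$.

Finally, for $x\ge0$ and $M\ge1$,

$$\frac1{1+Mx}-\frac1M\le e^{-x}\le\frac1{1+x}.$$

We apply this with $x=\lambda/s$ and $M=e^{\delta D}$, and let first $D\to\infty$ and then $\delta\to0$. This gives Eq. (6).

### Condensation point in three dimensions

The standard angular integration of the collision term [14] reads

$$r(k)=\frac{\pi^2}k\iint\min(k,k_2,k_3,k_4)\,\frac{h_2h_3h_4}{h_1}\,d\varepsilon_3\,d\varepsilon_4,\qquad\varepsilon_2=\varepsilon_3+\varepsilon_4-\varepsilon>0.\tag{15}$$

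Put $\xi=1-ze^{-\varepsilon}$ and $\xi'=1-ze^{-\varepsilon'}$. Let $\ell(\xi,\xi')=(\xi-\xi')/\ln(\xi/\xi')$ be their logarithmic mean. The substitution $e^{-s}$ as integration variable gives

$$\int_0^\infty h(\varepsilon+s)\,h(\varepsilon'+s)\,ds=\frac{ze^{-(\varepsilon+\varepsilon')/2}}{\ell(\xi,\xi')}.\tag{16}$$

**Lower bound.** Set $z=1$ and discard the region $\varepsilon_3,\varepsilon_4>\varepsilon$ in Eq. (15). Two kinds of region remain.

- For $\varepsilon_3,\varepsilon_4<\varepsilon$ we put $\varepsilon'=\varepsilon_2$. We integrate over $\varepsilon_3$ using $h_3h_4=(1+f_3+f_4)/2\sinh[(\varepsilon+\varepsilon')/2]$ and $\int f\,d\varepsilon=\ln\xi$.
- For $\varepsilon_3<\varepsilon<\varepsilon_4$ we put $\varepsilon'=\varepsilon_3$ and integrate over $\varepsilon_4$ using Eq. (16). The mirror region contributes equally.

With $u=\xi'/\xi$ the result is

$$r\ge\frac{\pi^2}k\int_0^1\frac{\sqrt{\varepsilon'}\,du}u\left[\frac{\varepsilon-\varepsilon'+2\ln(1/u)}{1+(1-\xi)u}+\frac{2\ln(1/u)}{1-u}\right].$$

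The function $\varepsilon'=-\ln(1-\xi u)$ is convex in $u$, so $\xi u\le\varepsilon'\le\varepsilon u$. We use these bounds and replace $1-\xi$ by one. With Catalan's constant $\mathcal G$ and $y=\varepsilon/\xi\le1+\varepsilon$, we obtain

$$\frac r{\pi^2}\ge\frac{\pi^2+8\mathcal G+(\pi-2)(y-1)}{\sqrt y}.$$

The reciprocal of the right-hand side is concave in $y$ up to its maximum near $y=14$, and decreases beyond it. Continuing it as a constant past the maximum gives a concave majorant, to which Jensen's inequality applies. Since $h^2y=\varepsilon\sum_j\frac12j(j+1)e^{-j\varepsilon}$,

$$\langle y\rangle=\frac54\left[1+\frac{\zeta(5/2)}{\zeta(3/2)}\right]=1.8918\ldots$$

Hence $\gamma_{\rm h}>13.24\,\pi^2\Gamma$. At $z=1$ we have $\gamma_{\rm cl}<4.926\,\pi^2\Gamma$, so Eq. (2) gives $E>2.58$.

**Upper bound.** Take the $x$ axis of the rectangle along $\vec k_3-\vec k_1$. The coordinates $y_i$ are now two-dimensional, and $d\mu$ acquires a factor $|x_1-x_2|$. By symmetry $Q_{\rm d}=\frac23\int w\,(x_1-x_2)^2d\mu$. Equation (16) evaluates both $y$ integrals, with the result

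$$\frac{\gamma_{\rm d}}{\gamma_{\rm cl}}=\frac{z^2}{D^2}\,\frac{\iint|x_1-x_2|^3e^{-x_1^2-x_2^2}\,\ell(\xi_1,\xi_2)^{-2}\,dx_1dx_2}{\iint|x_1-x_2|^3e^{-x_1^2-x_2^2}\,dx_1dx_2},\qquad\xi_i=1-ze^{-x_i^2}.$$

By symmetry we may take $|x_2|=t|x_1|$ with $t\le1$. Averaging over signs turns $|x_1-x_2|^3$ into $|x_1|^3(1+3t^2)$. At $z=1$ concavity gives $\xi_2\ge t^2\xi_1$, so $\ell\ge\xi_1(1-t^2)/\ln t^{-2}$. We also drop $e^{-x_2^2}$ in the numerator. The radial integrals then contribute a factor $\zeta(3/2)=D$, and

$$E\le\frac1{\zeta(3/2)}\,\frac{\int_0^14(1+3t^2)(1-t^2)^{-2}\ln^2t\,dt}{\int_0^1(1+3t^2)(1+t^2)^{-5/2}dt}=\frac{3\,[2\pi^2-7\zeta(3)]}{2\sqrt2\,\zeta(3/2)}<4.6.$$

**Approach to $z=1$.** The upper bound persists near $z=1$, because $Q_{\rm d}$ increases with $z$ and $D$ is continuous.

For the lower bound, we first note that $r$ is bounded away from zero uniformly for $z\ge\frac12$. If $x=\varepsilon+\alpha\le1$, the square $\varepsilon<\varepsilon_3,\varepsilon_4<\varepsilon+x$ in Eq. (15) has area $x^2$, and on it $h_2h_3h_4/h_1$ is at least a constant times $x^{-2}$. If $x>1$, then $h_2h_3h_4/h_1\ge(1-e^{-1})f_2$, which also gives a uniform bound.

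Fatou's lemma applied to Eq. (15) gives $\liminf_{z\to1}r\ge r|_{z=1}$. The function $h^2k_x^2/r$ is dominated by a constant times $h^2k_x^2$ at $z=1$, which is integrable. Hence $\limsup_{z\to1}\langle1/r\rangle$ is at most its value at $z=1$. This completes the proof of Eq. (7).
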